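\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\D}{{\rm d}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tm}{\widetilde{m}}
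\newcommand{\tv}{\widetilde{v}}

\begin{document}

\title{\bf Admissible weak solutions for rigid bodies moving in a perfect incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finitely many smooth rigid bodies moving freely in a perfect incompressible fluid that fills a bounded container or a periodic box in dimension two or three. For any initial data of finite energy, we construct a weak solution whose energy never exceeds its initial value. Neither the Euler equations nor Newton's laws contain a defect measure. The solution exists up to the first collision. For a single body in a periodic box it is global in time.
\end{abstract}

{\small\noindent{\bf 2020 Mathematics Subject Classification:} 35 Q 31, 74 F 10 (primary); 35 D 30, 76 B 03 (secondary)}

\tableofcontents

\section{Introduction}

This paper proves that the equations of motion of rigid bodies in a perfect fluid are solvable, in the class of weak solutions obeying the energy inequality, for \emph{all} initial data of finite energy. The proof has three main components:
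\begin{enumerate}
\item An approximate solution is restarted at times where its limit loses energy, and the restarted copies are \emph{relaxed towards the original one}. The error made by averaging flows that occupy different domains is then a small fraction of the energy gained.
\item A regularization that is compatible with the slip condition and with positivity of the Reynolds stress, even if the stress concentrates on the boundary.
\item A balance between the exponential cost of the relaxation and the logarithmic failure of Korn's inequality in $L^\infty$. It closes on a time interval whose length does not depend on the regularity of the data.
\end{enumerate}
The outcome is a continuous subsolution, which convex integration converts to a weak solution without changing the motion of the bodies.

\subsection{Field equations}

The bodies $S^1(t), \dots, S^I(t)$ move in a container $\Omega$, and the fluid of unit density occupies the remaining part $F(t)$. Its velocity and pressure satisfy
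\begin{equation} \label{i1}
\partial_t u + \Div (u \otimes u) + \nabla \Pi = 0, \quad \Div u = 0 \quad \mbox{in}\ F(t).
\end{equation}
Let $u^i = \dot h^i + \omega^i \times (x - h^i)$ be the velocity of the $i$-th body, where $h^i$ is its centre of mass. The walls are impermeable,
\begin{equation} \label{i2}
u \cdot \nu = 0 \ \mbox{on}\ \partial \Omega, \quad u \cdot \nu = u^i \cdot \nu \ \mbox{on}\ \partial S^i(t),
\end{equation}
where $\nu$ is the outer normal to $F(t)$. The bodies, with masses $M^i$ and inertia tensors $\mathbb{J}^i(t)$, are driven by the pressure:
\begin{equation} \label{i3}
M^i \ddot h^i = \int_{\partial S^i(t)} \Pi \, \nu, \quad \frac{\D}{\D t} (\mathbb{J}^i \omega^i) = \int_{\partial S^i(t)} \Pi \, (x - h^i) \times \nu .
\end{equation}
The usual modifications apply in the plane.

\subsection{Known results}

Smooth solutions in three dimensions exist locally in time, see Rosier and Rosier \cite{RR}, Houot, San Mart\'in, and Tucsnak \cite{HST}, and Glass, Sueur, and Takahashi \cite{GST}. The planar theory relies on transport of vorticity. It covers classical solutions (Ortega, Rosier, and Takahashi \cite{ORT}), vorticity in $L^p$ (Glass and Sueur \cite{GS}), and certain vortex sheets with mirror symmetry (Sueur \cite{Su}). For general data of finite energy, Caggio et al. \cite{CKNRT} obtained \emph{measure-valued} solutions. See also Li and Wiedemann \cite{LW} for a compressible fluid. We are not aware of an earlier construction of weak solutions to \eqref{i1}--\eqref{i3} for such data.

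For the Euler equations alone on the torus, the method of De Lellis and Sz\'ekelyhidi \cite{DS} gives weak solutions with an initial jump of energy for all data \cite{Wi}, and admissible solutions for a dense set of data \cite{SW}. The closest predecessor of our result is the recent theorem of Demmel and Wiedemann \cite{DW}, who construct admissible solutions on the torus for every $L^2$ datum. They restart a measure-valued solution at a time when its energy defect is positive, take a convex combination of the old and the new solution, and mollify at a time dependent scale. Restarting at a positive defect was used for gas dynamics by Feireisl, Luk\'a\v{c}ov\'a-Medvid'ov\'a, and Yu \cite{FLY}. We use all three operations. As pointed out in \cite{DW}, their mollification does not apply in the presence of a boundary.

\subsection{Difficulties caused by the bodies}

Two flows with the same data may move the bodies differently, so their average need not be a measure-valued solution. After a transformation to a common domain, averaging produces an error that is quadratic in the distance of the two flows. This distance may soon become much larger than the energy gained by restarting. Moreover, the error is the divergence of a \emph{non-symmetric} tensor that is merely integrable. Oscillations of the velocity produce only symmetric stresses, and Korn's inequality is not available to pass from one to the other.

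We therefore add a relaxation term to the restarted flow, as is done in data assimilation \cite{AOT}, and we increase the weight of that flow in the average at the same rate. The relaxation then disappears from the averaged equation. With a rate at least $K$ on an interval of length $\tau$, we obtain an energy reserve $r \geq e^{-10 \tau K}$ and an error of order $r/K$. After regularization at the scale $\ep = e^{-\mu K}$, this error can be replaced by a symmetric stress of size
\[
\frac{r}{K} \log \frac{1}{\ep} = \mu r .
\]
The regularization itself costs a power of $\ep$. Both expenses fit into the reserve if $\tau \ll \mu \ll 1$.

The main result is stated in Section \ref{W}. Section \ref{F} transforms the problem to a fixed domain. The energy reserve is created in Section \ref{N}, and the regularizing operators are constructed in Section \ref{R}. Section \ref{S} produces the subsolution, and Section \ref{P} completes the proof.

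\section{Weak solutions, main result}
\label{W}

Let $d \in \{2,3\}$. The container $\Omega$ is either a bounded domain in $R^d$ of class $C^\infty$ or the torus $R^d / \mathbb{Z}^d$. Each body $S^i$ is the closure of a bounded $C^\infty$ domain in $R^d$ and has connected complement. In the periodic case its diameter is less than one. Each body carries a measurable density bounded above and below by positive constants.

A \emph{placement} is a choice of orientation preserving isometries that map the bodies to mutually disjoint subsets of $\Omega$. For a given placement, $S$ is the union of these subsets and $F = \Omega \setminus S$ is the (connected) fluid domain. The density $\vr$ equals $1$ in $F$ and the transported density of the bodies in $S$. We set
\[
H = \Big\{ v \in L^2(\Omega; R^d) \ \Big| \ \int_\Omega v \cdot \nabla \zeta = 0 \ \mbox{for all}\ \zeta \in C^1(\Ov{\Omega}),\ v \ \mbox{is a rigid field on each body} \Big\}.
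\]
The normal component of $v \in H$ is continuous across $\partial S$, while the tangential one may jump. The \emph{gap} of a placement is the least distance between two different bodies or between a body and $\partial \Omega$. It is infinite for one body on the torus.

\begin{Definition}[{\bf Admissible weak solution}] \label{WD}
An \emph{admissible weak solution} of \eqref{i1}--\eqref{i3} in $[0,T)$ consists of a $C^1$ curve of placements and a field $u \in C_{\rm weak}([0,T); L^2(\Omega; R^d))$, attaining the initial data, such that:
\begin{itemize}
\item $u(t)$ belongs to the space $H$ of the placement at time $t$, and coincides on each body with the velocity of that body.
\item The momentum balance
\begin{equation} \label{W1}
\int_0^T \int_\Omega \vr \, u \cdot \big( \partial_t \psi + u \cdot \nabla \psi \big) \, \D x \, \D t = - \int_\Omega \vr_0 u_0 \cdot \psi(0) \, \D x
\end{equation}
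holds for any $\psi$ that vanishes for $t$ near $T$, satisfies $\psi(t) \in H$ for each $t$, and is $C^1$ up to the boundary in the space-time region of the fluid and in that of each body. The derivatives are taken separately in these regions.
\item For every $t \in [0,T)$,
\begin{equation} \label{W2}
\frac12 \int_\Omega \vr |u|^2 (t) \, \D x \leq E_0 = \frac12 \int_\Omega \vr_0 |u_0|^2 \, \D x .
\end{equation}
\end{itemize}
\end{Definition}

The test functions need not vanish on the bodies, so \eqref{W1} includes Newton's laws \eqref{i3}.

\begin{mdframed}
\begin{Theorem}[{\bf Existence for all finite energy data}] \label{WT}
For any initial placement and any $u_0 \in H$, problem \eqref{i1}--\eqref{i3} admits an admissible weak solution in $[0,T)$, where either $T = \infty$, or $0 < T < \infty$ and the gap tends to zero as $t \to T$. Moreover, \eqref{W2} holds as an equality for a.a. $t$.

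In particular, $T = \infty$ for a single body on the torus.
\end{Theorem}
\end{mdframed}

We assume $E_0 > 0$ from now on, the other case being trivial.

\section{Reduction to a fixed domain}
\label{F}

We fix a reference placement, to which $S$, $F$, $\vr$, $H$ now refer. The space $H$ carries the scalar product $(v, \vp) = \int_\Omega \vr \, v \cdot \vp$ and the norm $\| \cdot \|$. We write $v_S \in R^n$, $n = I d(d+1)/2$, for the collection of the rigid fields $v|_{S^i}$. For $2 \leq p < \infty$, let $X_p$ be the space of $\vp \in H$ with $\vp|_F \in W^{1,p}(F)$. Let $X_\infty$ be the space of $\vp \in H$ with $\vp|_F \in C^1(\Ov{F})$. In both cases
\[
\| \vp \|_p = \| \vp \|_{W^{1,p}(F)} + |\vp_S| .
\]

\subsection{Change of variables}

We use the standard transformation going back to Inoue and Wakimoto \cite{IW}. Cutting off vector potentials, we find smooth solenoidal fields $Z(\xi)$, linear in $\xi \in R^n$, compactly supported in $\Omega$, and equal to the rigid field $\xi^i$ near $S^i$. Let $\Phi_q$ be the time-one flow of $Z(q)$, and set $g_q = (\nabla \Phi_q)^t \nabla \Phi_q$. The maps $\Phi_q$ preserve volume.

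We restrict $q$ to a small closed ball $B \subset R^n$ centred at zero. Then $\Phi_q$ is an isometry near each body and the identity near $\partial \Omega$, we have $\frac12 \leq g_q \leq 2$, and $q$ is a local coordinate on the set of placements. There is also a matrix $\Xi(q)$, smooth in $q$, such that the solenoidal field
\[
w(q, \xi) = (\nabla \Phi_q)^{-1} \partial_q \Phi_q [\Xi(q) \xi]
\]
satisfies $w(q,\xi)_S = \xi$. Throughout the paper, $C$ denotes constants that depend only on the reference placement, the choices just made, and $E_0$.

Write $\Phi_* v = (\nabla \Phi \, v) \circ \Phi^{-1}$ and $[w, \vp] = w \cdot \nabla \vp - \vp \cdot \nabla w$. The pull-back of the symmetric gradient of $(\Phi_q)_* \vp$ is half of a Lie derivative,
\begin{equation} \label{F1}
D_q \vp = \frac12 L_\vp g_q, \quad (L_\vp g)_{ij} = \vp^k \partial_k g_{ij} + g_{kj} \partial_i \vp^k + g_{ik} \partial_j \vp^k .
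\end{equation}
We define $G(q) : H \to H$ by $(G(q) v, \vp) = \int_\Omega \vr \, g_q(v, \vp)$, and set
\begin{gather*}
\cE(q,m) = \frac12 \big( m, G(q)^{-1} m \big), \qquad
\cL(q, \xi, v)[\vp] = - \int_\Omega \vr \, g_q \big( v, [w(q,\xi), \vp] \big), \\
\cB(q,v)[\vp] = \int_F v \otimes v : D_q \vp + \cL(q, v_S, v)[\vp].
\end{gather*}
The bracket is evaluated separately in $F$ and in $S$. The form $\cL$ is bilinear in $(\xi, v)$, and $|\cL| \leq C |\xi| \, \| v \| \, \| \vp \|_2$.

If $u = (\Phi_{q(t)})_* v$ and $\psi = (\Phi_{q(t)})_* \vp$, then $\partial_t \psi = (\Phi_{q})_* (\partial_t \vp - [w, \vp])$. Thus the first two conditions of Definition \ref{WD} take the form
\begin{equation} \label{F2}
\dot q = \Xi(q) v_S, \qquad \frac{\D}{\D t} (m, \vp) = \cB(q,v)[\vp] \ \mbox{ for all}\ \vp \in X_\infty, \qquad m = G(q) v,
\end{equation}
and the energy is $\cE(q,m)$. Time dependent test functions are recovered from \eqref{F2} by approximation.

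We call $m \in H$ \emph{regular} if $(m, \vp) = \int_F h \cdot \vp + c \cdot \vp_S$ with $h \in C^\infty(\Ov{F})$. In this case $v = G(q)^{-1} m$ satisfies $g_q v = h + \nabla P$ in $F$, where $P$ solves a Neumann problem with smooth data. Hence $v \in C^\infty(\Ov{F})$, with bounds in terms of $h$ and $c$ that are uniform in $q \in B$. Applied to the functionals $(\ell_j, \vp) = \vp_S^j$, this gives the Kirchhoff fields $\kappa_j(q) = G(q)^{-1} \ell_j$, for which
\begin{equation} \label{F3}
\big( G(q)^{-1} m \big)_S^j = (m, \kappa_j(q)), \qquad \| \kappa_j(q) \|_\infty \leq C .
\end{equation}

\subsection{Korn's inequality}

Let $\cN(q) = \{ \vp \in X_2 \mid D_q \vp = 0 \ \mbox{in}\ F \}$. If $\vp \in \cN(q)$, then $(\Phi_q)_* \vp$ agrees in the fluid with a rigid field tangent to $\partial \Omega$, or with a constant field on the torus. Subtracting that field leaves a rigid field on each body, tangent to its boundary. Thus $\cN(q)$ is generated by the infinitesimal symmetries of the container and of the bodies. Its dimension does not depend on $q$, and it has an $H$-orthonormal basis $\{ k_l(q) \}$ that is smooth on $B \times \Ov{F}$.

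\begin{Lemma}[{\bf Korn's inequality for large exponents}] \label{FL}
Let $q \in B$, $\vp \in X_2$, and $2 \leq p < \infty$. Then
\begin{equation} \label{F4}
\inf_{k \in \cN(q)} \| \vp - k \|_2 \leq C \| D_q \vp \|_{L^2(F)}, \qquad
\inf_{k \in \cN(q)} \| \vp - k \|_p \leq C p \, \| D_q \vp \|_{L^\infty(F)} .
\end{equation}
\end{Lemma}

\begin{proof}
The first inequality follows from the classical Korn inequality by the usual compactness argument. It is uniform in $q$ because $\cN(q)$ depends continuously on $q$.

Let $\psi = (\Phi_q)_* (\vp - k)$, with $k$ optimal in the first inequality. Korn's inequality on cubes is scale invariant. Hence the mean oscillation of $\nabla \psi$ over any cube in $\Phi_q(F)$ is at most $C \| D_q \vp \|_{L^\infty}$. Jones' extension theorem for BMO on uniform domains \cite{Jo} and the John--Nirenberg inequality give
\[
\| \nabla \psi \|_{L^p} \leq C p \| D_q \vp \|_{L^\infty} + C \| \nabla \psi \|_{L^2} \leq C p \| D_q \vp \|_{L^\infty}.
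\]
The field $\psi$ itself is controlled through the embedding $W^{1,2d} \subset L^\infty$.
\end{proof}

\subsection{Galerkin approximation and energy defect}
\label{G}

Consider data $q_0 \in \frac12 B$, $m_0 \in H$ with $\cE(q_0, m_0) = E_0$. Let $H_N \subset X_\infty$ be increasing finite dimensional spaces whose union is dense in $X_\infty$, and therefore in $H$. Let $P_N$ be the orthogonal projection onto $H_N$, and $G_N(q) = P_N G(q)|_{H_N}$. The operators $G_N(q)^{-1}$ and their derivatives in $q$ are bounded independently of $N$. Moreover, $G_N(q)^{-1} P_N \to G(q)^{-1}$ strongly, uniformly in $q$.

For $U = (q,m) \in B \times H_N$, we write $\dot U = \cF_N(U)$ for system \eqref{F2} with $v = G_N(q)^{-1} m$ and $\vp \in H_N$. It conserves $\cE_N(U) = \frac12 (m, v)$. Indeed, $\partial_t g_q = L_w g_q$ and $w = v$ on $S$, so that
\[
\frac{\D}{\D t} \cE_N = \cB(q,v)[v] - \frac12 \int_F (L_w g_q)(v,v) = \frac12 \int_F (v - w) \cdot \nabla \big( g_q(v,v) \big) = 0 .
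\]

Let $U_N = (q_N, m_N)$ be the solution starting from $(q_0, P_N m_0)$. Its energy is at most $E_0$ and tends to $E_0$. As $|\dot q_N| \leq C$, we have $q_N \in \frac23 B$ on $[0,\tau]$ for small $\tau \leq 1$. For a subsequence, $q_N \to q_*$ uniformly and $m_N \to m_*$ in $C_{\rm weak}([0,\tau]; H)$. We introduce the \emph{energy defect} and the time at which it first appears:
\[
\mathfrak{D}(t) = E_0 - \cE(q_*(t), m_*(t)) \geq 0, \qquad s = \sup \big\{ t \in [0,\tau] \mid \mathfrak{D} = 0 \ \mbox{a.a. in}\ (0,t) \big\}.
\]
The velocities converge strongly at each time where $\mathfrak{D}$ vanishes. Hence $(q_*, m_*)$ solves \eqref{F2} on $[0,s]$.

In Sections \ref{N} and \ref{S} we suppose $s < \tau/2$. We may then fix times
\[
\tau = t_0 > t_1 > t_2 > \dots, \quad t_k \to s, \quad \mathfrak{D}_k = \mathfrak{D}(t_k) > 0 \ \mbox{ for}\ k \geq 1 .
\]

\section{Approximate solutions with an energy reserve}
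\label{N}

\begin{Proposition}[{\bf Energy reserve}] \label{NP}
Let $\tau \leq 1/C$ and $K_* \geq C$. There exist a non-increasing function $K \in C^1(s, \tau]$ and a function $r : (s, \tau] \to (0, E_0]$ satisfying
\begin{gather}
K \geq K_*, \qquad K(s+) = \infty, \qquad |\dot K| \leq K^5, \label{N1} \\
r(t) \geq e^{-10 \tau K(t)}, \qquad r(t') \leq 2 r(t) \ \mbox{ for}\ t' \leq t, \label{N2}
\end{gather}
with the following property. There are a Lipschitz curve $q : [s,\tau] \to \frac34 B$, a function $m = G(q) v \in C_{\rm weak}([s,\tau]; H)$, and a weakly measurable family of symmetric matrix-valued measures $\sT(t) \geq v \otimes v$ on $\Ov{F}$, such that $(q,m)(s) = (q_*, m_*)(s)$, the functions $(m,\vp)$ are Lipschitz for $\vp \in X_\infty$, and for a.a. $t$
\begin{gather}
|\dot q - \Xi(q) v_S| \leq C \frac{r}{K}, \label{N3} \\
\Big| \frac{\D}{\D t} (m, \vp) - \int_{\Ov{F}} D_q \vp : \D \sT - \cL(q, v_S, v)[\vp] \Big| \leq C \frac{r}{K} \| \vp \|_\infty, \label{N4} \\
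\frac12 \int_{\Ov{F}} g_q : \D \sT + \frac12 \int_S \vr |v|^2 \leq E_0 - \frac{r}{2}. \label{N5}
\end{gather}
\end{Proposition}

It is essential that $C$ does not depend on $\tau$, $K_*$, or the defects $\mathfrak{D}_k$. The proof occupies the rest of this section.

\subsection{Choice of the rate}

We define
\[
K(t)^{-4} = \sum_{k \geq 1} c_k (t - t_k)_+^2, \qquad 0 < c_{k+1} \leq \frac{c_k}{2}.
\]
Then \eqref{N1} holds if $c_1$ is small. For $t \leq t_{k-1}$ we have $K(t)^{-4} \leq 2 c_k \tau^2$, while $K(t') \leq c_k^{-1/4} (t' - t_k)^{-1/2}$ for $t' > t_k$. Taking each $c_k$ small enough, we obtain
\begin{equation} \label{N6}
\int_{t_k}^\tau K \leq 2 c_k^{-1/4} \tau^{1/2} \leq 3 \tau K(t), \qquad e^{-\tau K(t)} \leq 2^{-k-4} \frac{\mathfrak{D}_k^2}{E_0} \qquad \mbox{for}\ s < t \leq t_{k-1}.
\end{equation}

\subsection{Restarting with relaxation}

Fix $k \geq 1$. On $[t_k, \tau]$ we consider
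\begin{equation} \label{N7}
\dot V = \cF_N(V) - \sigma (V - U_N), \qquad V(t_k) = \big( q_N(t_k), P_N m_*(t_k) \big), \qquad \dot \theta = \sigma \theta,
\end{equation}
where
\[
\theta(t_k) = 2^{-k-2} \frac{\mathfrak{D}_k}{E_0} \exp \Big( -3 \int_{t_k}^\tau K \Big).
\]
Writing $V - U_N = (\delta q, \delta m)$ and $a = \cE_N(U_N) - \cE_N(V)$, we prescribe the rate
\[
\sigma = K + A \Big( \frac{\| \delta m \|^2}{a} - 15 \Big)_+ .
\]
Here $A$ is a large number that may depend on $k$ and $N$.

\begin{Lemma}[{\bf Relaxed copies}] \label{NL}
For $N \geq N_k$ and $A$ large enough, problem \eqref{N7} has a solution on $[t_k, \tau]$ with $a > 0$, and
\begin{gather}
\| \delta m \|^2 \leq 16 a, \qquad |\delta q| + \sup_{q \in B} \big| (G_N(q)^{-1} \delta m)_S \big| \leq C \frac{\sqrt{a}}{K}, \label{N8} \\
\theta \leq 2^{-k-1}, \qquad \frac{\D}{\D t} (\theta a) \geq - C \theta a, \qquad \theta a \geq e^{-10 \tau K} \ \mbox{ in}\ [t_k, t_{k-1}]. \label{N9}
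\end{gather}
\end{Lemma}

\begin{proof}
\noindent{\bf Step 1:} At $t = t_k$ we have $\delta q = 0$, and $\delta m \to 0$ weakly as $N \to \infty$. Expanding the quadratic form $\cE_N$, we get
\[
a(t_k) = \frac12 \big( \delta m, G_N^{-1} \delta m \big) + o(1) \to \mathfrak{D}_k .
\]
Since $G_N^{-1} \geq \frac12$, it follows that $a(t_k) \geq \mathfrak{D}_k / 2$ and $\| \delta m(t_k) \|^2 \leq 5 a(t_k)$ for large $N$. We work on the maximal interval on which
\begin{equation} \label{N10}
a > 0, \qquad \| \delta m \|^2 \leq 16 a, \qquad |\delta q|^2 \leq a / K .
\end{equation}
There $\cE_N(V) \leq E_0$, and the $q$-component of $V$ lies in $\frac34 B$ because $K_*$ is large.

\medskip
\noindent{\bf Step 2:} As $\cF_N$ conserves energy,
\[
\dot a = \sigma \, \cE_N'(V)[V - U_N] = \sigma (\beta - a), \qquad \beta = \cE_N(U_N) - \cE_N(V) - \cE_N'(V)[U_N - V].
\]
Taylor's formula and \eqref{N10} yield
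\[
\beta \geq \frac14 \| \delta m \|^2 - C |\delta q| \big( |\delta q| + \| \delta m \| \big) \geq \frac15 \| \delta m \|^2 - C \frac{a}{K}.
\]
If $\sigma = K$, then $\sigma \beta \geq - C a$. If $\sigma > K$, then $\| \delta m \|^2 > 15 a$, and so $\beta \geq 2a$. In both cases
\begin{equation} \label{N11}
\frac{\D}{\D t} \log a \geq \sigma - 3K \geq -2K, \qquad \frac{\D}{\D t} (\theta a) = \theta \sigma \beta \geq - C \theta a .
\end{equation}
The first inequality bounds $a$ below by a positive number independent of $N$ and $A$. It also gives
\[
\theta(t) \leq \theta(t_k) \frac{a(t)}{a(t_k)} \exp \Big( 3 \int_{t_k}^\tau K \Big) \leq 2^{-k-1}.
\]
For small $\tau$, the second inequality implies $(\theta a)(t') \leq 2 (\theta a)(t)$ whenever $t' \leq t$. In particular $\theta a \geq \theta(t_k) \mathfrak{D}_k / 4$. Together with \eqref{N6}, this proves \eqref{N9}.

\medskip
\noindent{\bf Step 3:} The relaxation cancels in the weighted difference:
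\begin{equation} \label{N12}
\frac{\D}{\D t} \big( \theta (V - U_N) \big) = \theta \big( \cF_N(V) - \cF_N(U_N) \big).
\end{equation}
By \eqref{N10}, the derivative of $\theta \, \delta q$ is at most $C \theta \sqrt{a}$ in modulus. For $\vp \in H_N$, that of $\theta (\delta m, \vp)$ is at most $C \theta \sqrt{a} \, \| \vp \|_\infty$. Since $\sigma(t') \geq K(t)$ for $t' \leq t$,
\[
\int_{t_k}^t \theta \sqrt{a} = \int_{t_k}^t \sqrt{\theta} \sqrt{\theta a} \leq \sqrt{2} \, \theta(t) \sqrt{a(t)} \int_{t_k}^t e^{-K(t)(t - t')/2} \, \D t' \leq 3 \, \frac{\theta(t) \sqrt{a(t)}}{K(t)} .
\]
Consequently,
\begin{equation} \label{N13}
|\delta q| \leq C \frac{\sqrt{a}}{K}, \qquad |(\delta m, \vp)| \leq |(\delta m(t_k), \vp)| + C \frac{\sqrt{a}}{K} \| \vp \|_\infty \quad \mbox{for}\ \vp \in H_N .
\end{equation}
For large $K_*$, the last inequality in \eqref{N10} is therefore strict. At a time when $\| \delta m \|^2 = 16 a$, we have $\sigma \geq A$ and $\dot a \geq 0$. Hence
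\[
\frac{\D}{\D t} \big( \| \delta m \|^2 - 16 a \big) \leq C_N - 32 A a < 0
\]
for large $A$, where $C_N$ does not depend on $A$. Thus \eqref{N10} persists up to $\tau$.

\medskip
\noindent{\bf Step 4:} We have $(G_N(q)^{-1} \delta m)^j_S = (\delta m, G_N(q)^{-1} P_N \ell_j)$. The last argument tends to $\kappa_j(q)$ in $H$, uniformly in $q$. The set $\{ \kappa_j(q) \mid q \in B \}$ is compact in $H$ and bounded in $X_\infty$. It can thus be approximated in $H$, to any accuracy, by a finite subset of $\bigcup_N H_N$ on which $\| \vp \|_\infty \leq C$. Since $\delta m(t_k) \to 0$ weakly, \eqref{N13} gives
\[
\big| (G_N(q)^{-1} \delta m)_S \big| \leq C \frac{\sqrt{a}}{K} + o(1) \quad \mbox{as}\ N \to \infty,
\]
uniformly in $t$ and $q$. The quotient $\sqrt{a}/K$ is bounded below on $[t_k, \tau]$ independently of $N$, and \eqref{N8} follows.
\end{proof}

\subsection{Averaging}

Choose $k(N) \to \infty$ so slowly that Lemma \ref{NL} applies to all $k \leq k(N)$. Denote the corresponding solutions by $V^k = (q^k, m^k)$, $\theta^k$, $a^k$, with $\theta^k = 0$ for $t < t_k$. Put $V^0 = U_N$ and $\theta^0 = 1 - \sum_{k \geq 1} \theta^k \geq \frac12$, and define
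\[
\Ov{U} = (\Ov{q}, \Ov{m}) = \sum_{k \geq 0} \theta^k V^k, \qquad r_N = \sum_{k \geq 1} \theta^k a^k .
\]
By \eqref{N12}, away from the times $t_k$,
\begin{equation} \label{N14}
\frac{\D}{\D t} \Ov{U} = \sum_{k \geq 0} \theta^k \cF_N(V^k), \qquad \sum_{k \geq 0} \theta^k \cE_N(V^k) \leq E_0 - r_N .
\end{equation}
The curve $\Ov{q}$ is continuous. For each fixed $\vp$, the sum of the moduli of the jumps of $(\Ov{m}, \vp)$ tends to zero as $N \to \infty$, by dominated convergence.

We first replace every $q^k$ by $\Ov{q}$ in the nonlinear terms. Let $f(q,m)$ have second derivatives bounded by $C$. Then
\[
f(q^k, m^k) - f(\Ov{q}, m^k) = \partial_q f(\Ov{U})[q^k - \Ov{q}] + O \big( |q^k - \Ov{q}| \, |V^k - \Ov{U}| \big).
\]
The linear term has zero average. A variance does not exceed the second moment about $V^0$. Hence the Cauchy--Schwarz inequality and \eqref{N8} give
\begin{equation} \label{N15}
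\Big| \sum_{k \geq 0} \theta^k \big( f(q^k, m^k) - f(\Ov{q}, m^k) \big) \Big| \leq C \Big( \frac{r_N}{K^2} \Big)^{1/2} r_N^{1/2} = C \frac{r_N}{K}.
\end{equation}
This applies, uniformly in $N$, to $\cE_N$, to $\Xi(q) (G_N(q)^{-1} m)_S$, and to $\cB(q, G_N(q)^{-1} m)[\vp]$ with $\| \vp \|_\infty \leq 1$.

Next, let $v^k = G_N(\Ov{q})^{-1} m^k$, $\Ov{v} = \sum \theta^k v^k$, and $\sT_N = \sum \theta^k v^k \otimes v^k \geq \Ov{v} \otimes \Ov{v}$. By bilinearity,
\[
\sum \theta^k \cB(\Ov{q}, v^k)[\vp] = \int_F \sT_N : D_{\Ov{q}} \vp + \cL(\Ov{q}, \Ov{v}_S, \Ov{v})[\vp] + \sum \theta^k \cL \big( \Ov{q}, (v^k - \Ov{v})_S, v^k - \Ov{v} \big)[\vp].
\]
The same variance argument and \eqref{N8} bound the last sum by $C r_N K^{-1} \| \vp \|_\infty$. Moreover,
\[
\frac12 \int_F g_{\Ov{q}} : \sT_N + \frac12 \int_S \vr |\Ov{v}|^2 \leq \sum \theta^k \cE_N(\Ov{q}, m^k) \leq E_0 - r_N + C \frac{r_N}{K} \leq E_0 - \frac{r_N}{2}.
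\]
Thus $(\Ov{q}, \Ov{m}, \Ov{v}, \sT_N, r_N)$ satisfies \eqref{N3}--\eqref{N5} for $\vp \in H_N$, apart from the vanishing jumps.

Finally, let $N \to \infty$ along a subsequence. Then $\Ov{q}$ converges uniformly, $\Ov{m}$ and $\Ov{v}$ converge weakly at every time, and $\sT_N$ converges weakly-(*). The functions $e^{Ct} r_N$ are bounded and non-decreasing, so they converge pointwise by Helly's theorem. The limit $r$ satisfies \eqref{N2} by \eqref{N9}. The term $\cL$ passes to the limit because $\Ov{v}_S$ is finite dimensional, and $\sT \geq v \otimes v$ follows by convexity. Proposition \ref{NP} is proved.

\section{Regularization up to the boundary}
\label{R}

We average over volume preserving diffeomorphisms of the double of $F$. This is a variant of de Rham's regularization \cite{dR}.

Near $\partial F$, take coordinates $(y', y_d)$, where $y'$ is the nearest boundary point and $y_d \geq 0$ is the reparametrization of the distance for which the volume element equals $\D y_d \, \D y'$. Glue two copies of $\Ov{F}$ along the boundary by allowing $y_d < 0$. We obtain a closed manifold $\widehat{F}$ with a smooth volume form and a reflection.

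Fields on $F$ are extended to $\widehat{F}$ so as to be invariant under the reflection. A solenoidal field tangent to $\partial F$ extends to a solenoidal field, and this extension preserves $W^{1,p}$. The mixed components of $g_q$ vanish at $y_d = 0$. Hence the extension of $g_q$ is Lipschitz, and so are its derivatives in $y'$.

Choose smooth solenoidal fields $Y_1, \dots, Y_L$ on $\widehat{F}$ that span every tangent space and are permuted by the reflection. Let $\Psi_z$ be the time-one flow of $\sum z_j Y_j$, and let $\eta \in C_c^\infty(R^L)$ be a radial probability density. For a vector or tensor field $f$ on $F$ we set
\[
\cM_\ep f = \int_{R^L} (\Psi_{\ep z})_* f \; \eta(z) \, \D z, \quad \mbox{restricted to}\ \Ov{F}.
\]
Since $\Psi_{-z} = \Psi_z^{-1}$, the operator $\cM_\ep$ is symmetric in the duality between covariant and contravariant tensors. We use this duality to define it on measures.

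For small $\ep$, the map $z \mapsto \Psi_{\ep z}(y)$ is a submersion on the support of $\eta$. Thus $\cM_\ep$ has a kernel that is smooth in both variables and in $\ep > 0$, is bounded by $C \ep^{-d}$, and is supported within distance $C \ep$ of the diagonal. It preserves solenoidality and invariance under the reflection, and smooth invariant fields are tangent to $\partial F$. Therefore
\[
J_\ep \vp = Z(\vp_S) + 1_F \, \cM_\ep \vp^0, \qquad \vp^0 = \vp - Z(\vp_S),
\]
maps $H$ into $X_\infty$ and preserves $\vp_S$. The range of its adjoint $J_\ep^*$ consists of regular elements.

\begin{Lemma}[{\bf Properties of the regularization}] \label{RL}
The operators $J_\ep$ are uniformly bounded on $H$ and converge strongly to the identity. Let $v \in H$, $q \in B$, $2 \leq p \leq \infty$, and let $\sT \geq v \otimes v$ be a measure on $\Ov{F}$ of total mass $|\sT|$. Then, with $C$ independent of $p$,
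\begin{gather}
\| J_\ep \vp \|_\infty \leq C \ep^{-d/p} \| \vp \|_p, \quad \| \partial_\ep J_\ep \vp \| \leq C \| \vp \|_2, \quad \| \cM_\ep \sT \|_{L^{p'}(F)} \leq C \ep^{-d/p} |\sT|, \label{R1} \\
\cM_\ep \sT \geq \cM_\ep v \otimes \cM_\ep v, \qquad \int_F g_q : \cM_\ep \sT \leq \int_{\Ov{F}} g_q : \D \sT + C \ep |\sT|, \label{R2} \\
\| J_\ep v - \cM_\ep v \|_{L^2(F)} + \| J_\ep^* G(q) v - G(q) J_\ep v \| \leq C \ep^{1/2} \| v \|, \label{R3} \\
\Big| \int_{\Ov{F}} D_q J_\ep \vp : \D \sT - \int_F D_q \vp : \cM_\ep \sT \Big| \leq C \ep^{1/2} |\sT| \, \| \vp \|_{2d}, \label{R4} \\
\big| \cL(q, \xi, v)[J_\ep \vp] - \cL(q, \xi, J_\ep v)[\vp] \big| \leq C \ep^{1/4} |\xi| \, \| v \| \, \| \vp \|_{2d} . \label{R5}
\end{gather}
\end{Lemma}

\begin{proof}
Write $\Psi = \Psi_{\ep z}$. It differs from the identity by $O(\ep)$ in every $C^k$ norm, which gives the first assertion. By the \emph{layer} we mean the set $|y_d| \leq C \ep$.

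The bounds \eqref{R1} follow from the bound on the kernel, H\"older's inequality, and the identity $\partial_\ep \Psi_* \vp^0 = \Psi_* [\vp^0, \sum z_j Y_j]$. Relations \eqref{R2} follow from Jensen's inequality, positivity of $\cM_\ep$, and $|\cM_\ep g_q - g_q| \leq C \ep$.

If $f$ is smooth on $\Ov{F}$, then $\cM_\ep f - f$ is bounded in the layer and is $O(\ep)$ outside. It is therefore $O(\ep^{1/2})$ in $L^2$. Since $g_q$ is Lipschitz on $\widehat{F}$, we also have
\begin{equation} \label{R6}
\Big| \int_F g_q(v, \cM_\ep f) - \int_F g_q(\cM_\ep v, f) \Big| \leq C \ep \| v \|_{L^2} \| f \|_{L^2} \quad \mbox{for any}\ f \in L^2(F; R^d).
\end{equation}
The first observation, applied to $Z(v_S)$, gives the first half of \eqref{R3}. That half and \eqref{R6} give the second.

To prove \eqref{R4}, put $\psi = \Psi_* \vp^0$ and $h = g_q - \Psi_* g_q$. Then
\[
L_\psi g_q - \Psi_* (L_{\vp^0} g_q) = L_\psi h ,
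\]
and we estimate the right-hand side by means of \eqref{F1}. We have $|h| \leq C \ep$ everywhere and $|\nabla h| \leq C \ep$ outside the layer. In the layer, $|\partial_{y'} h| \leq C \ep$ and $|\partial_{y_d} h| \leq C$. The last derivative is multiplied by $\psi^d$. As $\vp^0$ is tangent to $\partial F$ and $W^{1,2d} \subset C^{1/2}$, we have $|\psi^d| \leq C \ep^{1/2} \| \vp \|_{2d}$ in the layer. Hence
\[
|L_\psi h| \leq C \ep^{1/2} \| \vp \|_{2d} + C \ep \, |\nabla \vp^0| \circ \Psi^{-1} .
\]
The average of $|\nabla \vp^0| \circ \Psi^{-1}$ over $z$ is at most $C \ep^{-1/2} \| \vp \|_{2d}$. The tensor $D_q Z(\vp_S)$ is smooth and vanishes near $\partial F$, so $\cM_\ep$ changes it by $O(\ep |\vp_S|)$. We conclude that
\[
|D_q J_\ep \vp - \cM_\ep D_q \vp| \leq C \ep^{1/2} \| \vp \|_{2d}.
\]
By continuity this holds at every point of $\Ov{F}$. Integration against $\sT$ yields \eqref{R4}.

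In \eqref{R5}, the integrals over $S$ coincide. The difference $[w, \psi] - \Psi_* [w, \vp^0]$ is bounded by $C |\xi| (|\vp^0| + |\nabla \vp^0|) \circ \Psi^{-1}$. Outside the layer it equals $[w - \Psi_* w, \psi]$, and the bound gains a factor $\ep$. H\"older's inequality in the layer therefore gives
\[
\big\| [w, J_\ep \vp] - \cM_\ep [w, \vp] \big\|_{L^2(F)} \leq C \ep^{1/4} |\xi| \, \| \vp \|_4 .
\]
Now \eqref{R5} follows from \eqref{R6} and \eqref{R3}.
\end{proof}

The next lemma represents an error by a continuous symmetric stress of nearly optimal $L^1$ norm.

\begin{Lemma}[{\bf Representation by a symmetric stress}] \label{RS}
Let $q(t) \in B$ and $\alpha(t) > 0$ be continuous on an interval $\mathcal{I}$. Let
\[
f(t)[\vp] = \int_F \big( h(t) \cdot \vp + \mathsf{H}(t) : \nabla \vp \big) + c(t) \cdot \vp_S,
\]
where $c$ is continuous and $h$, $\mathsf{H}$ are continuous in $t$ with values in $C^\infty(\Ov{F})$. Suppose that
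\[
|f(t)[\vp]| \leq \alpha(t) \| D_{q(t)} \vp \|_{L^\infty(F)} \quad \mbox{for all}\ \vp \in X_2 .
\]
Then there is a symmetric tensor $\sS \in C(\mathcal{I} \times F) \cap C(\mathcal{I}; L^2(F))$ such that
\[
f(t)[\vp] = \int_F \sS(t) : D_{q(t)} \vp \ \mbox{ for all}\ \vp \in X_2, \qquad \| \sS(t) \|_{L^1(F)} \leq 2 \alpha(t).
\]
\end{Lemma}

\begin{proof}
Fix $t$. Consider the functionals $\vp \mapsto \int_F \sS_0 : D_{q(t)} \vp$, where $\sS_0 \in C_c^\infty(F)$ is symmetric and $\| \sS_0 \|_{L^1} \leq \alpha(t)$. They form a convex set with support function $\alpha(t) \| D_{q(t)} \vp \|_{L^\infty}$. By the Hahn--Banach theorem, $f(t)$ belongs to its closure in the Hilbert space $X_2^*$.

Let $\gamma > 0$. By continuity in $t$ and a partition of unity, we find a smooth $\sS_0(t,y)$, compactly supported in $F$ locally in time, such that $\| \sS_0(t) \|_{L^1} \leq \frac32 \alpha(t)$ and
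\[
f_1(t)[\vp] = f(t)[\vp] - \int_F \sS_0(t) : D_{q(t)} \vp \quad \mbox{satisfies} \quad \| f_1(t) \|_{X_2^*} \leq \gamma \alpha(t).
\]
The functional $f_1(t)$ vanishes on $\cN(q(t))$. By \eqref{F4} and the Lax--Milgram lemma, it is represented by $\sS_1 = g_q^{-1} (D_q \zeta) g_q^{-1}$ for a unique $\zeta(t) \in X_2$ that is $H$-orthogonal to $\cN(q(t))$. Moreover, $\zeta \in C(\mathcal{I}; X_2)$ and $\| \sS_1 \|_{L^1} \leq C \gamma \alpha$.

The field $(\Phi_q)_* \zeta$ solves the Stokes system in $\Phi_q(F)$ with a right-hand side that is smooth, locally uniformly in time. Interior estimates and the continuity of $\zeta$ in $X_2$ show that $\sS_1 \in C(\mathcal{I} \times F)$. We take $\gamma$ small and $\sS = \sS_0 + \sS_1$.
\end{proof}

\section{Construction of a subsolution}
\label{S}

\begin{Proposition}[{\bf Continuous strict subsolution}] \label{SP}
If $\tau \leq 1/C$ and $s < \tau/2$, there exist $\tq \in C^1([s, \tau/2]; B)$, $\tm = G(\tq) \tv \in C_{\rm weak}([s, \tau/2]; H)$, and a positive definite tensor $\sR$ with the following properties. The fields $\tv$ and $\sR$ are continuous in $(s, \tau/2] \times F$. The value of $(\tq, \tm)$ at $s$ is $(q_*, m_*)(s)$. For $t > s$ and $\vp \in X_\infty$,
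\begin{gather}
\frac{\D \tq}{\D t} = \Xi(\tq) \tv_S, \qquad \frac{\D}{\D t} (\tm, \vp) =\cB(\tq, \tv)[\vp] + \int_F \sR : D_{\tq} \vp, \label{S1} \\
\cE(\tq, \tm) + \frac12 \int_F g_{\tq} : \sR = E_0 . \label{S2}
\end{gather}
\end{Proposition}

\begin{proof}
The parameters are chosen in the following order: first $\mu \in (0,1)$, which is fixed in Step 4, then $\tau \leq \mu / 80$, and finally a large $K_*$. No constant $C$ below depends on any of them. Let $(q, m, v, \sT, r, K)$ be given by Proposition \ref{NP}, and set
\[
\ep(t) = e^{-\mu K(t)}, \qquad 0 \leq \dot \ep \leq K^5 \ep .
\]

\noindent{\bf Step 1: Regularization in time.}
Let $\chi \in C_c^\infty(0,1)$ be a probability density. For $s < t \leq \tau/2$ put
\[
\langle f \rangle (t) = \int_0^1 f \big( t + \lambda \ep(t) \big) \chi(\lambda) \, \D \lambda, \qquad \omega(t) = \frac{\langle r \rangle (t)}{K(t)} .
\]
For large $K_*$ we have $\ep \leq \tau/2$, and $K(t + \ep(t)) \geq K(t)/2$ by \eqref{N1}. The function $\langle r \rangle$ is continuous. From \eqref{N2} and $10 \tau \leq \mu / 8$ we get
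\begin{equation} \label{S3}
r \leq 2 \langle r \rangle, \qquad \omega(t') \leq 2 \omega(t) \ \mbox{ for}\ t' \leq t, \qquad K^5 \ep^{1/4} \leq \omega .
\end{equation}

By \eqref{N4} and \eqref{N5}, $m$ is Lipschitz with values in $X_\infty^*$. The fields $\kappa_j$ are Lipschitz in $q$ with values in $H$. Hence \eqref{F3} shows that $v_S$ is Lipschitz in time, with constant $C$. We may therefore freeze $q$ and $v_S$ on the averaging interval at the expense of $C \ep$. Differentiating $\ep(t)$ costs $C \dot \ep$. With $q = q(t)$ we obtain
\begin{gather*}
\Big| \Big( \frac{\D}{\D t} \langle m \rangle, \psi \Big) - \int_{\Ov{F}} D_q \psi : \D \langle \sT \rangle - \cL \big( q, \langle v \rangle_S, \langle v \rangle \big)[\psi] \Big| \leq C \omega \| \psi \|_\infty \quad \mbox{for}\ \psi \in X_\infty, \\
\| \langle m \rangle - G(q) \langle v \rangle \| \leq C \ep, \qquad \langle \sT \rangle \geq \langle v \rangle \otimes \langle v \rangle .
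\end{gather*}

\noindent{\bf Step 2: Regularization in space.}
With $\ep = \ep(t)$, define
\[
m_1 = J_\ep^* \langle m \rangle, \quad v_1 = J_\ep \langle v \rangle, \quad \sT_1 = \cM_\ep \langle \sT \rangle, \quad \sR_1 = \sT_1 - \cM_\ep \langle v \rangle \otimes \cM_\ep \langle v \rangle \geq 0 .
\]
For $t > s$, the element $m_1$ is regular, with coefficients that are $C^1$ in time. The tensor $\sR_1$ is continuous in time with values in $C^\infty(\Ov{F})$. Moreover, $m_1(t) \to m(s)$ weakly as $t \to s$.

We take $\psi = J_\ep \vp$ in Step 1. Lemma \ref{RL} and \eqref{S3} then give, for all $2d \leq p \leq \infty$,
\begin{gather}
\Big| (\dot m_1, \vp) - \int_F \sT_1 : D_q \vp - \cL \big( q, (v_1)_S, v_1 \big)[\vp] \Big| \leq C \omega \, \ep^{-d/p} \| \vp \|_p, \label{S4} \\
|\dot q - \Xi(q) (v_1)_S| + \| m_1 - G(q) v_1 \| + \| v_1 - \cM_\ep \langle v \rangle \|_{L^2(F)} \leq C \omega, \label{S5} \\
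\frac12 \int_F g_q : \sT_1 + \frac12 \int_S \vr |v_1|^2 \leq E_0 - \frac12 \langle r \rangle + C \omega . \label{S6}
\end{gather}

\noindent{\bf Step 3: Correction of the motion.}
The kinematic equation must hold exactly. So must the momentum equation tested on $\cN$, since no stress acts on this space. We look for $\tq(t) \in B$ and $b(t) \in H$, write
\[
\tm = m_1 + b, \qquad \tv = G(\tq)^{-1} \tm,
\]
and solve
\begin{equation} \label{S7}
\frac{\D \tq}{\D t} = \Xi(\tq) \tv_S, \qquad \dot b = \sum_l \Big( \cB(\tq, \tv)[k_l(\tq)] - \big( \dot m_1, k_l(\tq) \big) \Big) k_l(\tq),
\end{equation}
with $\tq(s) = q(s)$ and $b(s) = 0$. By \eqref{S4} with $p = \infty$, $\dot m_1$ is bounded in $X_\infty^*$. Hence the right-hand side of \eqref{S7} is locally bounded and locally Lipschitz in $(\tq, b)$, uniformly in $t > s$. It is also continuous in $t > s$.

Let $\Delta = |\tq - q| + \| b \|$. By \eqref{S5}, $\| \tv - v_1 \| \leq C (\omega + \Delta)$. Since $D_{\tq} k_l(\tq) = 0$, we have $|D_q k_l(\tq)| \leq C \Delta$, and only the term $\cL$ contributes to $\cB(\tq, \tv)[k_l(\tq)]$. Thus \eqref{S4} with $p = \infty$ and \eqref{S5} imply
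\[
\Big| \frac{\D}{\D t} (\tq - q) \Big| + \| \dot b \| \leq C (\omega + \Delta).
\]
Gronwall's lemma and \eqref{S3} yield
\begin{equation} \label{S8}
|\tq - q| + \| b \| + \| \dot b \| + \| \tv - v_1 \| \leq C \omega .
\end{equation}
As $\omega \leq E_0 / K_*$, the solution stays in $B$ and exists up to $\tau/2$. The element $\tm$ is regular, so $\tv$ is continuous in $t > s$ with values in $C^\infty(\Ov{F})$.

\medskip
\noindent{\bf Step 4: Absorbing the error.}
The remaining error is
\[
f[\vp] = \frac{\D}{\D t} (\tm, \vp) - \cB(\tq, \tv)[\vp] - \int_F \sR_1 : D_{\tq} \vp .
\]
It has the form required in Lemma \ref{RS}, and it vanishes on $\cN(\tq)$ by \eqref{S7}. It is the sum of the error in \eqref{S4}, the term $(\dot b, \vp)$, the difference of two terms $\cL$, and
\[
\int_F \sT_1 : (D_q - D_{\tq}) \vp + \int_F \big( \cM_\ep \langle v \rangle \otimes \cM_\ep \langle v \rangle - \tv \otimes \tv \big) : D_{\tq} \vp .
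\]
By \eqref{R1}, \eqref{S4}, \eqref{S5}, and \eqref{S8},
\[
|f[\vp]| \leq C \omega \big( \ep^{-d/p} \| \vp \|_p + \| D_{\tq} \vp \|_{L^\infty} \big), \qquad p \geq 2d.
\]
We subtract an element of $\cN(\tq)$ from $\vp$ and apply Lemma \ref{FL}. As in Yudovich's uniqueness argument \cite{Yu}, we let the exponent depend on the scale, taking $p = \mu K \geq 2d$. Then $\ep^{-d/p} = e^d$, and
\[
|f[\vp]| \leq C \omega \, \mu K \| D_{\tq} \vp \|_{L^\infty} = C \mu \langle r \rangle \| D_{\tq} \vp \|_{L^\infty} \quad \mbox{for all}\ \vp \in X_2 .
\]

Lemma \ref{RS} represents $f$ by a continuous symmetric tensor $\sS$ with $\| \sS \|_{L^1} \leq C \mu \langle r \rangle$. We set
\[
\sR = \sR_1 + \sS + \big( 2 |\sS| + \lambda(t) \big) g_{\tq}^{-1} .
\]
Since $g_{\tq}^{-1} : D_{\tq} \vp = \Div \vp = 0$, equation \eqref{S1} holds for any $\lambda$. Since $g_{\tq}^{-1} \geq \frac12$, the tensor $\sR$ is positive definite if $\lambda > 0$. For $\lambda = 0$, relations \eqref{S5}, \eqref{S6}, and \eqref{S8} give
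\[
\cE(\tq, \tm) + \frac12 \int_F g_{\tq} : \sR \leq E_0 - \Big( \frac12 - \frac{C}{K_*} - C \mu \Big) \langle r \rangle .
\]
We fix $\mu$ so that $C \mu \leq \frac18$, and we take $K_* \geq 8C$. The right-hand side is then smaller than $E_0$. A unique continuous function $\lambda > 0$ yields \eqref{S2}.
\end{proof}

\section{Proof of Theorem \ref{WT}}
\label{P}

\subsection{Convex integration}

We use the oscillatory lemma of De Lellis and Sz\'ekelyhidi \cite{DS}, in the version with continuous coefficients due to Donatelli, Feireisl, and Marcati \cite[Lemma 3.1]{DFM}, see also \cite{Fe}. In terms of the Reynolds stress it reads as follows.

\begin{Lemma}[{\bf Oscillatory lemma}] \label{PL}
Let $Q \subset R^{1+d}$ be a bounded open set. Let a vector field $u$ and a positive definite symmetric tensor $\sR$ be continuous in $Q$, with $|u|^2 + {\rm tr}\, \sR \leq M$. Then there exist $z_j \in C_c^\infty(Q; R^d)$ and symmetric traceless $\sW_j \in C_c^\infty(Q; R^{d \times d})$ such that
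\begin{gather*}
\partial_t z_j + \Div \sW_j = 0, \qquad \Div z_j = 0, \qquad z_j \to 0 \ \mbox{weakly in}\ L^2(Q), \\
u \otimes u + \sR + \sW_j - (u + z_j) \otimes (u + z_j) > 0, \qquad \liminf_{j \to \infty} \int_Q |z_j|^2 \geq c(M) \int_Q ({\rm tr}\, \sR)^2,
\end{gather*}
where $c(M) > 0$.
\end{Lemma}

We apply the lemma repeatedly. Each time we replace $u$ by $u + z_j$ and $\sR$ by the positive tensor displayed above. The function $|u|^2 + {\rm tr}\, \sR$ does not change. At each step we take $j$ so large that the increment $z$ satisfies
\[
\int_Q |z|^2 \geq \frac{c(M)}{2} \int_Q ({\rm tr}\, \sR)^2, \qquad \Big| \int_Q u \cdot z \Big| \leq \frac14 \int_Q |z|^2 .
\]
We also require the scalar product of the $i$-th and the $i'$-th increment, $i \neq i'$, to be at most $2^{-i-i'}$ in modulus.

Each step lowers $\int_Q {\rm tr}\, \sR$ by at least $\frac12 \int_Q |z|^2$. Hence the stresses tend to zero in $L^1$, and the series of increments converges in $L^2$. In the limit we obtain bounded fields $z$, $\sW$, vanishing outside $Q$, such that
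\begin{equation} \label{P1}
\begin{gathered}
\partial_t z + \Div \sW = 0, \quad \Div z = 0 \quad \mbox{in}\ \mathcal{D}'(R^{1+d}), \\
{\rm tr}\, \sW = 0, \quad (u + z) \otimes (u + z) = u \otimes u + \sR + \sW \quad \mbox{a.a. in}\ Q .
\end{gathered}
\end{equation}

\subsection{Local existence}

Let $q_0 \in \frac12 B$, and fix $\tau$ as in Proposition \ref{SP}. If $s \geq \tau/2$, the Galerkin limit of Section \ref{G} is a solution on $[0, \tau/2]$, and its energy equals $E_0$ for a.a. $t$.

Otherwise, we continue the Galerkin limit beyond $s$ by the subsolution of Proposition \ref{SP}, and return to the physical variables. We obtain a motion of the bodies and a velocity $\Ov{u}$ satisfying \eqref{W1} with the additional term $\iint \sR : \nabla \psi$. Here $\sR$ denotes the transformed stress. It is continuous and positive definite in the open set
\[
\mathcal{O} = \{ (t,x) \mid s < t < \tau/2,\ x \in F(t) \}
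\]
and vanishes elsewhere. The velocity $\Ov{u}$ is also continuous in $\mathcal{O}$.

Cover $\mathcal{O}$, up to a null set, by countably many disjoint open cubes whose closures lie in $\mathcal{O}$. Apply \eqref{P1} in each cube, and let $z$, $\sW$ be the sums of the resulting fields. We have $|z|^2 + |\sW| \leq C (|\Ov{u}|^2 + {\rm tr}\, \sR)$, and the right-hand side belongs to $L^\infty_t L^1_x$ by \eqref{S2}. Summing over the cubes gives
\[
\iint \big( z \cdot \partial_t \psi + \sW : \nabla \psi \big) = 0
\]
for every test function of Definition \ref{WD}. For a.a. $t$, the field $z(t)$ belongs to the space $H$ of the current placement and vanishes on the bodies.

Therefore $u = \Ov{u} + z$ satisfies \eqref{W1}, with the same motion of the bodies. Taking the trace in \eqref{P1} and using \eqref{S2}, we see that its energy equals $E_0$ for a.a. $t$. By \eqref{F2}, $u$ has a weakly continuous representative that attains the initial data. For this representative the kinematic condition holds at all times by continuity, and \eqref{W2} holds at all times by weak lower semicontinuity.

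\subsection{Continuation}

We stop the local solution at a time in $(\tau/4, \tau/2)$ at which its energy equals $E_0$, and repeat the construction from the state reached. Weak continuity allows us to join the pieces.

The time $\tau$ is the same for all data with $q_0 \in \frac12 B$ and energy $E_0$. Cover the set of placements by a locally finite family of charts $\frac12 B$. For each $\delta > 0$, the placements with gap at least $\delta$ form a compact set, which meets finitely many of these charts. Steps that start in this set thus have lengths bounded below.

If the total length $T$ of the steps is finite, the gaps at the restarting times must therefore tend to zero. The velocities of the bodies are bounded by the energy, so the gap is Lipschitz in time and tends to zero as $t \to T$. For a single body on the torus, the set of all placements is compact, and $T = \infty$. Theorem \ref{WT} is proved. \qed

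\section{Conclusion}

The motion of rigid bodies in a perfect fluid admits admissible weak solutions for all data of finite energy. Convexity of the set of measure-valued solutions is not needed. It suffices that the error caused by averaging contain a factor that evolves slowly, here the difference in the positions and velocities of the bodies.

We make no claim about uniqueness or a local energy inequality. Continuation beyond a collision and unbounded fluid domains are not covered, since our estimates use a positive gap and a compact fluid domain.

\end{document}
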